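\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\gg{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gp{\mathfrak{p}}
\def\gt{\mathfrak{t}}
\def\gn{\mathfrak{n}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[The First Dirac Eigenvalue: a Uniform Proof of the Outer Case]
{The First Eigenvalue of the Dirac Operator on Compact Outer Spin Symmetric Spaces:
a Uniform Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.-L. Milhorat computed the first eigenvalue of the Dirac operator on the compact outer
spin symmetric spaces, one space at a time. We give a short proof of a single formula
covering all of them. It confirms four of the five entries of his table and corrects the
entry for the odd-dimensional Grassmannians.
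\end{abstract}

\maketitle

\section{Introduction}

On a compact spin symmetric space $G/K$, the eigenvalues of the Dirac operator are
governed by the representations of $G$ which share a $K$-component with the spin
representation. Listing these representations is a hard branching problem, but the lowest
one can be found without solving it. When $G$ and $K$ have equal rank (the ``inner'' case),
J.-L. Milhorat \cite{Mil05,Mil06} showed in this way that the first eigenvalue is
determined by the dimension and by the half-sums $\delta_G$, $\delta_K$ of the positive
roots. When the ranks differ the space is called ``outer''. The simply connected outer
spaces of type I which carry a spin structure are (see Sec.~8.12 in \cite{Wol}, and
\cite{CG})
\begin{gather*}
\SU(2m)/\SO(2m)\;;\quad \SU(2m)/\Sp(m)\;;\\
\SO(2p+2q+2)/\SO(2p+1)\times\SO(2q+1)\;;\quad
\mathrm{E}_6/\mathrm{F}_4\;;\quad \mathrm{E}_6/\Sp(4)\,.
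\end{gather*}
Milhorat treated them in \cite{Mil19} by five separate arguments, each of which analyses
the highest weights of the spin representation and then solves a minimization problem.
The exceptional cases are computer-assisted.

Here one argument handles the whole list. The idea is to choose the positive roots of $G$
\emph{after} those of $K$, in such a way that $\delta_K$ is $G$-dominant. Then
$\delta_G-\delta_K$ is the only highest weight of the spin representation that has to be
computed, and the difference of ranks contributes a term that is found by counting
parities.

\begin{theo}\label{main}
Let $G/K$ be a space of the above list, with the metric given by minus the Killing form of
$G$. Let $n$ be its dimension, $h$ the Coxeter number of $G$, and
$k=\operatorname{rank}G-\operatorname{rank}K+1$. Give the roots of $G$ square length $2$,
and choose the positive roots as in \S\,\ref{roots}. Then the first eigenvalue $\lambda$ of
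the Dirac operator satisfies
\begin{equation}\label{formula}
\lambda^2=\frac n8+\frac1h\left(\|\delta_G-\delta_K\|^2
+\frac{\lfloor k^2/4\rfloor}{4k}\right).
\end{equation}
Its values are the following, where $\epsilon_m=\frac1{32}$ for $m$ even and
$\epsilon_m=\frac1{32}\big(1-\frac1{m^2}\big)$ for $m$ odd.
\end{theo}

\begin{center}
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|}
\hline
$G/K$ & $\lambda^2$\\
\hline
$\SU(2m)/\SO(2m)$ & $\frac1{12}(m+1)(4m-1)+\epsilon_m$\\
\hline
$\SU(2m)/\Sp(m)$, $m\geq2$ & $\frac1{12}(m-1)(4m+1)+\epsilon_m$\\
\hline
$\frac{\SO(2p+2q+2)}{\SO(2p+1)\times\SO(2q+1)}$,
$\substack{0\leq p\leq q\\ q\geq 1}$ &
$\dfrac{8pq(2p+q+1)+(2p+2q+1)^2-\frac83(p^3-p)}{16(p+q)}$\\[6pt]
\hline
$\mathrm{E}_6/\mathrm{F}_4$ & $277/72$\\
\hline
$\mathrm{E}_6/\Sp(4)$ & $529/72$\\
\hline
\end{tabular}
\end{center}
\medskip

Rows 1, 2, 4 and 5 are those of \cite{Mil19}. \emph{Row 3 is not: the value stated there is
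incorrect in general.} For instance, for $p=q=1$ it equals $49/32$, although the space is
then $\SU(4)/\SO(4)$, for which the first row gives $57/32$. The discrepancy is explained
in \S\,\ref{discrepancy}.

Several ingredients come from earlier work. The estimate \eqref{key} extends the one of
\cite{Mil05}, and our choice of positive roots is a reformulation of the sign rule of
\cite{Mil06}. The inner analogue of Lemma~\ref{dominant} is in \cite{Mil05}, with a
repaired proof in \cite{Mil14}; the argument given here is in the spirit of Dynkin's bound
on the labels of a weighted diagram \cite{Dyn}. The idea of minimizing over the weights of
$G$ with a given restriction, and the alternating shape of the minimizer, are taken from
\cite{Mil19}. Lemmas~\ref{casimir} and~\ref{spin} are classical, see \cite{Par} for equal
ranks and \cite{BW,Pan} in general. We include their short proofs, so that no result of
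\cite{Mil05,Mil06,Mil14,Mil19} is assumed.

\section{Preliminaries for the proof}

\subsection{Spectrum of the Dirac operator}
We take $G$ simply connected, so that $K$ is the connected group of fixed points of an
involution $\sigma$, and we write $\gg=\gk\oplus\gp$ for the eigenspace decomposition. As
$G/K$ is spin, $K$ acts on the spinor space $\Sigma$ of $\gp$.

The group $G$ is of type $A_{2m-1}$, $D_{p+q+1}$ or $E_6$, with $h=2m$, $2(p+q)$ or $12$.
We use on weights the scalar product $\langle\,,\,\rangle$ for which all roots have square
length $2$. It is $2h$ times the one induced by minus the Killing form. Let $V_\mu$ be the
irreducible $G$-module with highest weight $\mu$. By the Peter--Weyl theorem and
Parthasarathy's formula \cite{Par} (for arbitrary ranks, see \cite{BH3M} or \cite{Gin09}),
the eigenvalues of the square of the Dirac operator are the numbers
\begin{equation}\label{spectrum}
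\frac1{2h}\Big(\|\mu+\delta_G\|^2-\|\delta_G\|^2\Big)+\frac n{16}\,,
\qquad\text{where }\ \mathrm{Hom}_K(V_\mu,\Sigma)\neq0\,.
\end{equation}

\subsection{Sets of roots}\label{roots}
Let $T_K$ be a maximal torus of $K$. The centralizer $\gt$ of its Lie algebra $\gt_K$ is
the Lie algebra of a $\sigma$-stable maximal torus $T$ of $G$ (Lemma~8.1 in \cite{Kac}).
In particular no root of $G$ vanishes on $\gt_K$. Under $\sigma$, the space $i\gt^*$ splits
orthogonally as $E'\oplus E''$, with components
$$x'=\tfrac12(x+\sigma x)\,,\qquad x''=\tfrac12(x-\sigma x)\,.$$
We identify $x'$ with the restriction of $x$ to $\gt_K$. Note that $\dim E''=k-1$, and that
each root of $K$ is the restriction of a root of $G$.

First fix positive roots for $K$, with half-sum $\delta_K$. Then take $v\in E'$, orthogonal
to no root of $G$, and so close to $\delta_K$ that $\langle\delta_K,\alpha\rangle>0$ implies
$\langle v,\alpha\rangle>0$ for every root $\alpha$. Let $\Phi^+$ be the set of roots of $G$
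with $\langle v,\alpha\rangle>0$, and $\delta_G$ its half-sum. By construction:
\begin{itemize}
\item $\Phi^+$ is $\sigma$-stable, hence $\delta_G\in E'$;
\item the positive roots of $K$ are restrictions of elements of $\Phi^+$;
\item $\langle\delta_K,\alpha\rangle\geq0$ for every $\alpha\in\Phi^+$.
\end{itemize}
Thus $\sigma$ is a symmetry of the Dynkin diagram, and it has $\dim E''=k-1$ orbits of size
two. In the diagrams $A_{2m-1}$, $D_{p+q+1}$ and $E_6$, the simple roots moved by an
involutive symmetry form two chains
\begin{equation}\label{chains}
\gamma_1,\ldots,\gamma_{k-1}\quad\text{and}\quad\sigma\gamma_1,\ldots,\sigma\gamma_{k-1}\,,
\end{equation}
each of type $A_{k-1}$, and orthogonal to each other.\footnote{The chains may be empty. So
the proof also covers $m=1$ in the first row, which is the inner space $S^2$.}
From now on we set
$$\beta:=\delta_G-\delta_K\,.$$

\subsection{Highest weights of the spin representation of $K$}
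The space $\gn=\bigoplus_{\alpha\in\Phi^+}\gg_\alpha$ is $\sigma$-stable, so it is the sum
of $\gn\cap\gk_\bC$ and $\gn\cap\gp_\bC$. Therefore the family
$(\alpha')_{\alpha\in\Phi^+}$ consists of the positive roots of $K$ together with the
weights $\psi_1,\ldots,\psi_N$ of $\gn\cap\gp_\bC$. The nonzero weights of $\gp_\bC$ are the
$\pm\psi_j$. Hence the weights of $\Sigma$ are the vectors
\begin{equation}\label{weights}
\tfrac12(\pm\psi_1\pm\cdots\pm\psi_N)\,,\qquad\text{and}\qquad
\beta=\tfrac12(\psi_1+\cdots+\psi_N)\,.
\end{equation}
As $\beta$ maximizes $\langle v,\cdot\rangle$ among them, \emph{$\beta$ is a highest weight
of $\Sigma$}, that is, the highest weight of one of its irreducible components.

\begin{lem}\label{casimir}
Every highest weight $\tau$ of $\Sigma$ satisfies
$\|\tau+\delta_K\|^2-\|\delta_K\|^2=hn/8$. In particular
$\|\delta_G\|^2-\|\delta_K\|^2=hn/8$, and $\|\tau+\delta_K\|=\|\delta_G\|$.
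\end{lem}
\begin{proof}
This says that the Casimir operator of $\gk$ acts on $\Sigma$ by the scalar $n/16$. The
computation is recalled in \S\,\ref{app.casimir}. The second assertion follows by taking
$\tau=\beta$.
\end{proof}

\begin{lem}\label{spin}
Every highest weight of $\Sigma$ has the form $\tau=w\delta_G-\delta_K$, with $w$ in the
Weyl group $W_G$.
\end{lem}
\begin{proof}
By \eqref{weights}, $\tau+\delta_K=y'$ for some $y=\frac12\sum_{\alpha\in\Phi^+}\pm\alpha$.
Choose $w$ such that $z=w^{-1}y$ is dominant. Since $z$ is again of the form
$\frac12\sum_{\alpha\in\Phi^+}\pm\alpha$,
$$\|z\|^2\leq\langle z,\delta_G\rangle\leq\|z\|\,\|\delta_G\|\,.$$
But $\|z\|=\|y\|\geq\|y'\|=\|\delta_G\|$ by Lemma~\ref{casimir}. So equality holds
throughout, which gives $y'=y$ and $z=\delta_G$.
\end{proof}

\section{The first eigenvalue of the Dirac operator}

\subsection{Weights of $G$ which restrict to $\beta$}

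\begin{lem}\label{dominant}
Let $\alpha$ be a simple root of $G$. If $\sigma\alpha\neq\alpha$, then
$\langle\beta,\alpha\rangle=\frac12$. If $\sigma\alpha=\alpha$, then
$\langle\beta,\alpha\rangle$ is a non-negative integer.
\end{lem}
\begin{proof}
We have $\langle\beta,\alpha\rangle=1-\langle\delta_K,\alpha\rangle$. Let $\theta_j\in\Phi^+$
be roots whose restrictions $\theta_j'$ are the simple roots of $K$, so that
$\langle\delta_K,\theta_j\rangle=\frac12\|\theta_j'\|^2\leq1$.

Suppose $\sigma\alpha\neq\alpha$. If $X$ spans $\gg_\alpha$, then $X+\sigma X$ is a nonzero
vector of $\gk_\bC$ of weight $\alpha'$, so $\alpha'$ is a positive root of $K$. It is
simple, because $\langle\delta_G,\alpha'\rangle=1$ and
$\langle\delta_G,\theta_j'\rangle\geq1$ for all $j$. As $\alpha\perp\sigma\alpha$, we get
$\langle\delta_K,\alpha\rangle=\frac12\|\alpha'\|^2=\frac12$.

Suppose $\sigma\alpha=\alpha$. The weight $\beta$ of $\Sigma$ defines a character of $T_K$,
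which extends to $T$. Hence $\langle\beta,\alpha\rangle$ is an integer, and it remains to
see that $\langle\delta_K,\alpha\rangle\leq1$. If $\alpha$ occurs in the expansion of some
$\theta_j$ in simple roots, then
$\langle\delta_K,\alpha\rangle\leq\langle\delta_K,\theta_j\rangle\leq1$, since $\delta_K$ is
$G$-dominant. If not, then $\langle\theta_j',\alpha\rangle=\langle\theta_j,\alpha\rangle\leq0$
for all $j$, and so $\langle\delta_K,\alpha\rangle\leq0$.
\end{proof}

\begin{lem}\label{parity}
Set $d=\frac1{2k}\lfloor k^2/4\rfloor$. If $x\in E''$ and $\beta+x$ is an integral weight
of $G$, then $\|x\|^2\geq d$. Equality holds for some $x\in E''$ for which $\beta+x$ is a
dominant integral weight.
\end{lem}
\begin{proof}
By \eqref{chains}, the $\gamma_i''$ form a basis of $E''$ and
$\langle\gamma_i'',\gamma_j''\rangle=\frac12\langle\gamma_i,\gamma_j\rangle$. We may
therefore identify $E''$ with the hyperplane $\sum x_i=0$ of $\bR^k$, with the scalar
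product $\frac12\sum x_iy_i$, in such a way that
$\langle x,\gamma_i\rangle=\frac12(x_i-x_{i+1})$. Then
$$\|x\|^2=\frac1{2k}\sum_{i<j}(x_i-x_j)^2\,,$$
and Lemma~\ref{dominant} gives
$$\langle\beta+x,\gamma_i\rangle=\frac{1+(x_i-x_{i+1})}2\,,\qquad
\langle\beta+x,\sigma\gamma_i\rangle=\frac{1-(x_i-x_{i+1})}2\,.$$
If $\beta+x$ is integral, all the $x_i-x_{i+1}$ are odd integers. So $x_i-x_j$ is odd for
each of the $\lfloor k^2/4\rfloor$ pairs $i<j$ of opposite parity, and $\|x\|^2\geq d$.

Equality holds when the differences $x_i-x_{i+1}$ are $1,-1,1,-1,\ldots$ In that case the
two scalar products above are $0$ or $1$. The remaining simple roots are fixed by $\sigma$,
hence orthogonal to $x$, so $\beta+x$ is dominant integral by Lemma~\ref{dominant}.
\end{proof}

\subsection{Proof of formula \eqref{formula}}
Suppose that $V_\mu$ and $\Sigma$ have a common $K$-component, with highest weight
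$\tau=w\delta_G-\delta_K$. Then $V_\mu$ has a weight $\nu=\tau+x$ with $x\in E''$. Every
weight $\eta$ of $V_\mu$ satisfies $\|\eta+\delta_G\|\leq\|\mu+\delta_G\|$ (Lemma~C of 13.4
in \cite{Hum}). We apply this to $\eta=w^{-1}\nu$, noting that $w\delta_G=\tau+\delta_K$
lies in $E'$:
\begin{equation}\label{key}
\begin{split}
\|\mu+\delta_G\|^2\geq\|\nu+w\delta_G\|^2&=\|\tau+w\delta_G\|^2+\|x\|^2\\
&=2\|\tau\|^2+2\|\delta_G\|^2-\|\delta_K\|^2+\|x\|^2\,.
\end{split}
\end{equation}
The last step is the parallelogram law. Now $\xi=\beta-\tau=\delta_G-w\delta_G$ is a sum of
positive roots, and this bounds both variable terms. First,
$$\|\tau\|^2-\|\beta\|^2=2\langle\xi,\delta_K\rangle\geq0\,,$$
because $\delta_K$ is $G$-dominant. Second, $\beta+x=\nu+\xi$ is integral, so
$\|x\|^2\geq d$ by Lemma~\ref{parity}. With Lemma~\ref{casimir}, we obtain
\begin{equation}\label{bound}
\|\mu+\delta_G\|^2-\|\delta_G\|^2\geq2\|\beta\|^2+d+\frac{hn}8\,.
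\end{equation}

Conversely, let $\mu=\beta+x$ be the dominant weight with $\|x\|^2=d$ given by
Lemma~\ref{parity}. A highest vector of $V_\mu$ has weight $\beta$ under $T_K$ and is killed
by $\gn\cap\gk_\bC$. It therefore generates the irreducible $K$-module with highest weight
$\beta$, which occurs in $\Sigma$. Taking $\tau=\beta$, $w=1$ and $\nu=\mu$ above, we see
that \eqref{bound} is an equality for this $\mu$. By \eqref{spectrum},
$$\lambda^2=\frac1{2h}\Big(2\|\beta\|^2+d+\frac{hn}8\Big)+\frac n{16}\,,$$
which is \eqref{formula}.\qed

\medskip
To obtain the table, we only have to write down $\beta$ for each space.

\section{The symmetric spaces $\SU(2m)/\SO(2m)$ and $\SU(2m)/\Sp(m)$}
Here $h=2m$ and $k=m$, so the last term of \eqref{formula} contributes
$\lfloor m^2/4\rfloor/(8m^2)=\epsilon_m$. Let $\pm e_1,\ldots,\pm e_m$ be the weights of $K$
on $\bC^{2m}$. The $e_i$ are orthogonal, of square length $\frac12$. The roots of $G$
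restrict to the $\pm e_i\pm e_j$ ($i<j$), twice each, and to the $\pm2e_i$, once each. With
the usual positive roots of $K$, we can take $v$ with decreasing positive coordinates in
the basis $(e_i)$. Then $\delta_G=(2m-1,\ldots,3,1)$.

For $K=\SO(2m)$ we have $n=(m+1)(2m-1)$, $\delta_K=(m-1,\ldots,1,0)$ and
$\beta=(m,\ldots,2,1)$. So
$$\lambda^2=\frac{(m+1)(2m-1)}8+\frac{(m+1)(2m+1)}{24}+\epsilon_m
=\frac{(m+1)(4m-1)}{12}+\epsilon_m\,.$$

For $K=\Sp(m)$ we have $n=(m-1)(2m+1)$, $\delta_K=(m,\ldots,2,1)$ and
$\beta=(m-1,\ldots,1,0)$. So
$$\lambda^2=\frac{(m-1)(2m+1)}8+\frac{(m-1)(2m-1)}{24}+\epsilon_m
=\frac{(m-1)(4m+1)}{12}+\epsilon_m\,.$$

\section{The symmetric space $\SO(2p+2q+2)/\SO(2p+1)\times\SO(2q+1)$}
Here $h=2(p+q)$, $k=2$ and $n=(2p+1)(2q+1)$. The roots of $G$ are the $\pm e_i\pm e_j$ in
an orthonormal basis $e_1,\ldots,e_{p+q+1}$, whose first $p+q$ vectors span $E'$. The
coordinates of $\delta_K$ are $\frac12,\ldots,p-\frac12$ for one factor of $K$ and
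$\frac12,\ldots,q-\frac12$ for the other. We number $e_1,\ldots,e_{p+q}$ so that these
coordinates are in non-increasing order. Then $v$ can be taken with decreasing positive
coordinates, and in $E'$
\begin{align*}
\delta_G&=(p+q,\ldots,2p+1\,;\ 2p,2p-1,\ldots,2,1)\,,\\
\delta_K&=(q-\tfrac12,\ldots,p+\tfrac12\,;\ p-\tfrac12,p-\tfrac12,\ldots,\tfrac12,\tfrac12)\,.
\end{align*}
Thus $\beta$ has $q-p$ coordinates equal to $p+\frac12$, followed by the pairs
$(j+\frac12,j-\frac12)$ for $j=p,\ldots,1$. Hence
$$8\|\beta\|^2=2(q-p)(2p+1)^2+\sum_{j=1}^p(16j^2+4)
=2q(2p+1)^2+2p-\tfrac83(p^3-p)\,,$$
and \eqref{formula} gives
\begin{align*}
16(p+q)\,\lambda^2&=2(p+q)(2p+1)(2q+1)+8\|\beta\|^2+1\\
&=8pq(2p+q+1)+(2p+2q+1)^2-\tfrac83(p^3-p)\,.
\end{align*}

\section{The symmetric spaces $\mathrm{E}_6/\mathrm{F}_4$ and $\mathrm{E}_6/\Sp(4)$}
Here $h=12$ and $k=3$. In both cases $\sigma$ acts on the roots by the non-trivial symmetry
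of the diagram. So the restricted roots form a system of type $F_4$, in which each long
root comes from one fixed root and each short root from a pair $\{\alpha,\sigma\alpha\}$
(see \S\,8.3 in \cite{Kac}). In a suitable orthonormal basis of $E'$, the positive long
roots are the $e_i\pm e_j$ ($i<j$), and the positive short roots are the $e_i$ and the
$\frac12(e_1\pm e_2\pm e_3\pm e_4)$. The half-sums of these two sets are
$$\delta_l=(3,2,1,0)\,,\qquad\delta_s=\tfrac12(5,1,1,1)\,,\qquad\text{and}\qquad
\delta_G=\delta_l+2\delta_s\,.$$
The vectors $X+\sigma X$, $X\in\gg_\alpha$, show that every short root is a root of $K$.

For $K=\mathrm{F}_4$ we have $n=26$ and $\delta_K=\delta_l+\delta_s$. So $\beta=\delta_s$,
$\|\beta\|^2=7$ and
$$\lambda^2=\frac{26}8+\frac1{12}\Big(7+\frac16\Big)=\frac{277}{72}\,.$$

For $K$ of type $C_4$ we have $n=42$. Besides the short roots, $K$ has four positive long
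roots, which are pairwise orthogonal. They must be $e_1\pm e_a$ and $e_b\pm e_c$, with
$\{a,b,c\}=\{2,3,4\}$ and $b<c$. So $\delta_K=\delta_s+e_1+e_b$, and $b=2$ since
$\langle\delta_K,e_2-e_3\rangle\geq0$. Thus $\beta=\frac12(9,3,3,1)$, $\|\beta\|^2=25$ and
$$\lambda^2=\frac{42}8+\frac1{12}\Big(25+\frac16\Big)=\frac{529}{72}\,.$$
This completes the proof of Theorem~\ref{main}.

\section{Appendix}

\subsection{Proof of Lemma~\ref{casimir}}\label{app.casimir}
Let $g$ be minus the Killing form of $G$, and $(Z_i)$ a $g$-orthonormal basis of $\gp$. An
element $Y\in\gk$ acts on $\Sigma$ by the Clifford product
$\frac14\sum_{i,j}g(Y,[Z_i,Z_j])\,Z_iZ_j$. So the Casimir operator of $(\gk,g)$ acts by
$$C=-\frac1{16}\sum_{i,j,r,s}g([Z_i,Z_j],[Z_r,Z_s])\,Z_iZ_jZ_rZ_s\,.$$
The terms with four distinct indices cancel by the Jacobi identity. Those with three
distinct indices cancel under the exchange $(i,j)\leftrightarrow(r,s)$, since $Z_iZ_j$ and
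$Z_rZ_s$ then anticommute. What remains is $C=\frac18\sum_{i,j}|[Z_i,Z_j]|_g^2$. Now
$\operatorname{ad}Z_i$ is skew-symmetric and exchanges $\gk$ and $\gp$, so
$$1=-\operatorname{tr}(\operatorname{ad}Z_i)^2=2\sum_j|[Z_i,Z_j]|_g^2\,.$$
Hence $C=n/16$. On a component with highest weight $\tau$, $C$ is also equal to
$\frac1{2h}\big(\|\tau+\delta_K\|^2-\|\delta_K\|^2\big)$.\qed

\subsection{The entry for the Grassmannians in \cite{Mil19}}\label{discrepancy}
The value stated in \cite{Mil19} is
$$\frac{8pq(2p+q+1)+4p(p+1)+4q(q+1)+1}{16(p+q)}\,.$$
Subtracting it from ours leaves $p(3q+1-p^2)/(6(p+q))$. So it is correct only for the
spheres ($p=0$) and when $3q=p^2-1$. There are two reasons.

First, the minimizer proposed in \cite{Mil19} has $q$ coordinates $p+\frac12$ followed by
$p+1$ coordinates $\frac12$. Substituted in \eqref{spectrum}, it gives the numerator
$8pq(2p+q+1)+(2p+2q+1)^2$. A term $8pq$ is thus missing from the stated value.

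Second, this weight is not a minimizer when $p\geq2$, by the amount $\frac83(p^3-p)$ in the
numerator. For $p=q=2$ it is $\frac12(5,5,1,1,1)$ and gives $305/64$, whereas the weight
$\frac12(5,3,3,1,1)$ of Lemma~\ref{parity} gives $\lambda^2=289/64$.

\end{document}
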